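\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of restriction type estimates]{A short proof of the
restriction type estimates on two-step stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niedorf's truncated restriction type estimates for
sub-Laplacians on two-step stratified Lie groups. After a change of the time
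variable, the phase in Mehler's formula is convex. The endpoint spectral
cluster estimate then follows from one application of van der Corput's lemma
and complex interpolation. The proof also removes the condition on $p$ that
came from the second layer.
\end{abstract}

\subjclass[2020]{42B15, 22E25, 22E30, 43A85}
\keywords{Two-step stratified Lie group, sub-Laplacian, restriction type
estimate, spectral cluster, Mehler's formula}

\maketitle

\section{Introduction}

\subsection{Restriction estimates}

By the theorem of Stein and Tomas \cite{To75,St86}, the Fourier transform
restricts to a bounded operator from $L^p(\R^n)$ to $L^2(S^{n-1})$ when
\[
1\le p\le p_n:=\frac{2(n+1)}{n+3}.
\]
Equivalently, $\norm{F(-\Delta)}_{p\to2}\lesssim\norm{F}_2$ for all multipliers
$F$ supported in $[1,2]$. In this form the question makes sense for a
sub-Laplacian on a stratified Lie group, and the answer depends on the group.
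M\"uller \cite{Mue90} showed that on the Heisenberg group the estimate fails
for every $p>1$. On Heisenberg type groups it holds in the Stein--Tomas range
of the center \cite{LiWa11}.

Niedorf \cite{Ni23} found a substitute that is valid on every two-step group.
One localizes the frequency in the second layer and measures $F$ in a norm
stronger than the $L^2$-norm. His estimate and its variants lead to sharp
spectral multiplier theorems \cite{Ni24,Ni25}. The difficult part of its proof
is a uniform endpoint bound for spectral clusters of anisotropic twisted
Laplacians. In \cite{Ni23}, this bound is obtained with pseudo-differential
calculus from the dispersive estimates of Koch and Tataru \cite{KoTa05}, whose
proof has to be revisited to track the constants. We replace this by a direct
computation, and we shorten the remaining steps as well.

\subsection{Statement of the main results}

Let $G$ be a two-step stratified Lie group with Lie algebra
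$\g=\g_1\oplus\g_2$, so that $[\g_1,\g_1]=\g_2\ne\{0\}$ and $[\g,\g_2]=\{0\}$.
Fix bases $X_1,\dots,X_{d_1}$ of $\g_1$ and $U_1,\dots,U_{d_2}$ of $\g_2$,
viewed as left-invariant vector fields, and set
\[
L=-(X_1^2+\dots+X_{d_1}^2),\qquad U=\big(-(U_1^2+\dots+U_{d_2}^2)\big)^{1/2}.
\]
Note that $d_1\ge2$, so $p_{d_1}>1$. For $M>0$, the norm of Cowling and Sikora
\cite{CoSi01} is
\[
\norm{F}_{M,2}=\bigg(\frac1M\sum_{K\in\Z}\,\sup_{I_K}|F|^2\bigg)^{1/2},
\qquad I_K=\Big[\frac{K-1}M,\frac KM\Big).
\]

\begin{theorem}\label{thm:main}
Let $1\le p\le p_{d_1}$, and define $\vartheta_p\in[0,1]$ by
$1/p=(1-\vartheta_p)+\vartheta_p/p_{d_1}$. Let $A\subseteq(0,\infty)$ be
compact, and let $\chi:[0,\infty)\to\C$ be a bounded Borel function with
bounded support. Then
\begin{equation}\label{eq:main}
\norm{F(L)\chi(MU)}_{p\to2}\le C\,M^{-d_2(\frac1p-\frac12)}\,
\norm{F}_2^{1-\vartheta_p}\norm{F}_{M,2}^{\vartheta_p}
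\end{equation}
for all $M>0$ and all bounded Borel functions $F:\R\to\C$ supported in $A$.
The constant $C$ depends only on $A$, $\chi$, and the group with its chosen
bases.
\end{theorem}

The main theorem of \cite{Ni23}, Theorem~1.1 there, is the estimate
\eqref{eq:main} for $M=2^\ell$ with $\ell\in\Z$, for
$\chi\in C_c^\infty((0,\infty))$, and for $1\le p\le q:=\min\{p_{d_1},p_{d_2}\}$,
with $\vartheta_p$ replaced by an exponent $\theta_p\in[0,1]$ such that
$1/p=(1-\theta_p)+\theta_p/q$. Since $q\le p_{d_1}$, we have
$\vartheta_p\le\theta_p$. Also $\norm{F}_2\le\norm{F}_{M,2}$. Hence
Theorem~\ref{thm:main} contains that result, endpoint included. When $d_2<d_1$,
it covers a larger range of $p$.

\subsection{Structure of the paper}

Section~\ref{sec:sketch} explains the argument and where its ingredients come
from. Section~\ref{sec:prelim} collects the classical facts that we quote. The
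cluster estimate is proved in Section~\ref{sec:cluster}, and
Theorem~\ref{thm:main} in Section~\ref{sec:restriction}. No result of
\cite{Ni23} is used.

\subsection{Notation}

For a bounded operator $T$ on $L^2$, we denote by $\norm{T}_{p\to q}$ the best
constant in $\norm{Tf}_q\le C\norm{f}_p$ for $f\in L^p\cap L^2$. The dual
exponent of $p$ is $p'$, and $\norm{J}$ is the operator norm of a matrix $J$.
Constants implied by $\lesssim$ depend only on the dimension $n$ in
Section~\ref{sec:cluster}, and only on the data listed in
Theorem~\ref{thm:main} in Section~\ref{sec:restriction}.

\section{Sketch of the proof}\label{sec:sketch}

We keep the outer scheme of \cite{Ni23}. It suffices to treat $p=1$ and the
largest $p$. For the latter, the Fourier transform in the second layer turns
$L$ into a family of twisted Laplacians $L_J$ on $\R^n$, $n=d_1$, and
orthogonality reduces the problem to a bound for their spectral clusters.

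The ``first proof'' of the cluster bound in \cite[Section~4.1]{Ni23}, which
follows \cite{COSY16}, majorizes the cluster by a time integral of the
propagator and estimates the Mehler kernel by its modulus. This reaches only
$p<p_{n-1}$. To reach $p_n$, we use the oscillation in time. As in Stein's
proof of the Euclidean endpoint estimate \cite{St86}, we interpolate an
analytic family, here
\[
T_z=z\int_0^1t^{z-1}(1-t)\,e^{it(\lambda-L_J)}\,dt,
\qquad 0\le\Re z\le\frac{n+1}2.
\]
The real part of $T_1$ is the Fej\'er kernel evaluated at $\lambda-L_J$, so it
dominates the cluster. The $L^2$-bound for $\Re z=0$ is a scalar inequality.
For $\Re z=(n+1)/2$, the kernel of $T_z$ is an oscillatory integral against
$t^{-1/2}\,dt$. The substitution $t=r^2$ removes this singularity, makes the
Mehler phase convex, and turns $\lambda t$ into $\lambda r^2$. Van der Corput's
lemma then gives the bound $\lambda^{-1/2}$ at once. We never locate a critical
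point or decompose the time interval dyadically, and multiple or vanishing
eigenvalues of $J$ need no separate treatment.

For the isotropic twisted Laplacian, the endpoint cluster bound is due to Koch
and Ricci \cite{KoRi07}, after non-endpoint results in \cite{RRT97,StZi98}. The
work closest to our argument is that of Jeong, Lee and Ryu \cite{JLR22}. In the
isotropic case, they apply van der Corput's lemma to dyadic pieces of the
Mehler kernel, distinguishing cases by the position of the critical point, and
they sum the pieces through restricted weak type bounds and real interpolation.
Analytic families with complex powers of time are familiar from Strichartz
estimates; see \cite{MoSw21} for the twisted Laplacian.

Two other steps become shorter. The frequencies in the second layer range over
a solid ball, so the Hausdorff--Young inequality can take the place of the
Stein--Tomas theorem used there in \cite{Ni23}. This is why $p_{d_2}$
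disappears. For $p=1$, we average over dilations and compare with the heat
kernel, instead of using the explicit Plancherel formula. Both devices are
standard in the theory of spectral multipliers, cf.\ \cite{Ch91,DOS02}. As a
result, we need neither Laguerre expansions nor any information on how the
eigenspaces of $J$ vary.

\section{Sub-Laplacians on two-step stratified Lie groups}\label{sec:prelim}

\subsection{Twisted Laplacians and Mehler's formula}

For a real skew-symmetric $n\times n$ matrix $J$, put
\[
L_J=-\sum_{j=1}^n\Big(\partial_{x_j}+\frac i2(Jx)_j\Big)^2 .
\]
This operator is non-negative and essentially self-adjoint on
$\mathcal S(\R^n)$. Let $e_1,\dots,e_n$ be an orthonormal basis of eigenvectors
of $(J^*J)^{1/2}$, with eigenvalues $b_1,\dots,b_n\in[0,\norm{J}]$.
\emph{Mehler's formula} states that, for $t>0$ with $t\norm{J}<\pi$ and
$f\in L^1\cap L^2$,
\begin{equation}\label{eq:mehler}
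e^{-itL_J}f(x)=(4\pi it)^{-n/2}\,a(t)\int_{\R^n}e^{i\psi(t,x-y)}\,
e^{\frac i2\langle Jx,y\rangle}f(y)\,dy,
\end{equation}
where
\[
a(t)=\prod_{j=1}^n\Big(\frac{b_jt}{\sin b_jt}\Big)^{1/2},\qquad
\psi(t,w)=\frac14\sum_{j=1}^nb_j\cot(b_jt)\,\langle w,e_j\rangle^2 .
\]
If $b_j=0$, the two expressions involving $b_j$ are read as $1$ and $1/t$. In
orthonormal coordinates that bring $J$ into block diagonal form,
\eqref{eq:mehler} is the tensor product of the classical formulas for the
planar twisted Laplacian and for $-\partial_x^2$. See \cite[p.~37]{Th93} and
\cite[Section~2.1]{JLR22}, or \cite[Proposition~4]{MaMue16} for general $J$ and
complex time.

\subsection{Joint functional calculus}

We use exponential coordinates $(x,u)\in\R^{d_1}\times\R^{d_2}$ on $G$, in which
Haar measure is Lebesgue measure. For $\mu\in\R^{d_2}$, define the
skew-symmetric matrix $J_\mu$ by
$\langle J_\mu x,x'\rangle=\langle\mu,[x,x']\rangle$, and write
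\[
f^\mu(x)=\int_{\R^{d_2}}f(x,u)\,e^{-i\langle\mu,u\rangle}\,du .
\]
Since $(X_jf)^\mu=(\partial_{x_j}+\frac i2(J_\mu x)_j)f^\mu$, we have
$(Lf)^\mu=L_{J_\mu}f^\mu$ for $f\in\mathcal S(G)$. The sub-Laplacian is
essentially self-adjoint on $\mathcal S(G)$, so the map $f\mapsto(f^\mu)_\mu$
identifies it with the direct integral of the operators $L_{J_\mu}$. The same
map turns $U$ into multiplication by $|\mu|$. Thus $L$ and $U$ commute, and for
bounded Borel functions $F,\chi$ and $f\in L^2(G)$,
\begin{equation}\label{eq:plancherel}
\norm{F(L)\chi(U)f}_2^2=(2\pi)^{-d_2}\int_{\R^{d_2}}|\chi(|\mu|)|^2\,
\norm{F(L_{J_\mu})f^\mu}_2^2\,d\mu ;
\end{equation}
see \cite[Theorem~XIII.85]{ReSi78} and \cite[Section~1]{Mue90}.

\subsection{Dilations and the heat kernel}

Let $Q=d_1+2d_2$ and $D_sf(x,u)=f(sx,s^2u)$ for $s>0$. Then
\begin{equation}\label{eq:dilation}
D_s^{-1}LD_s=s^2L,\qquad D_s^{-1}UD_s=s^2U,\qquad
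\norm{D_sf}_q=s^{-Q/q}\norm{f}_q .
\end{equation}
Finally, there is a Schwartz function $h$ on $G$, the heat kernel at time one,
such that
\begin{equation}\label{eq:heat}
e^{-L}f=f*h=\int_Gf(g)\,h(g^{-1}\,\cdot\,)\,dg ;
\end{equation}
see \cite[Chapter~1, Section~G]{FoSt82}.

\section{Spectral cluster estimates}\label{sec:cluster}

\begin{theorem}\label{thm:cluster}
Let $n\ge2$ and $\lambda,\delta>0$. For every real skew-symmetric $n\times n$
matrix $J$ with $\norm{J}\le\delta$,
\begin{equation}\label{eq:cluster}
\norm{\one_{[\lambda-\delta,\lambda+\delta]}(L_J)}_{p_n\to2}^2
\le C_n\,\delta\,\lambda^{-1/(n+1)} .
\end{equation}
\end{theorem}

The proof uses two textbook results.

\smallskip\noindent
\emph{Van der Corput's lemma} \cite[p.~334]{St93}. If $\Phi$ and $\varphi$ are
smooth on $[\alpha,\beta]$, and $\Phi$ is real with $\Phi''\ge\lambda>0$, then,
with an absolute constant $C$,
\[
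\Big|\int_\alpha^\beta e^{i\Phi}\varphi\,dr\Big|\le C\lambda^{-1/2}
\Big(|\varphi(\beta)|+\int_\alpha^\beta|\varphi'|\,dr\Big).
\]

\noindent
\emph{Stein's interpolation theorem} \cite{St56}. Let $S_z$, $0\le\Re z\le c$,
be uniformly bounded operators on $L^2(\R^n)$, weakly continuous in this strip
and weakly holomorphic in its interior. If $\norm{S_z}_{2\to2}\le M_0$ for
$\Re z=0$ and $\norm{S_z}_{1\to\infty}\le M_1$ for $\Re z=c$, then
$\norm{S_{\theta c}}_{p\to p'}\le M_0^{1-\theta}M_1^\theta$ for $0<\theta<1$ and
$1/p=(1+\theta)/2$.

\subsection{Bounds for an analytic family}

Assume that $\norm{J}\le1$ and $\lambda>0$. For $s\in\R$ and $\Re z>0$, let
$g_s(t)=(1-t)e^{ist}$ and
\[
m_z(s)=z\int_0^1t^{z-1}g_s(t)\,dt=-\int_0^1t^zg_s'(t)\,dt .
\]
The last integral extends $m_z(s)$ holomorphically to $\Re z>-1$. For
$\Re z\ge0$, we set $T_z=m_z(\lambda-L_J)$.

\begin{lemma}\label{lem:L2}
If $\Re z\ge0$, then $\sup_s|m_z(s)|\lesssim|1+z|^2$. In particular,
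$\norm{T_z}_{2\to2}\lesssim|1+z|^2$.
\end{lemma}

\begin{proof}
By continuity, we may assume $\Re z>0$. Let $\tau=\min\{1,1/|s|\}$. Integrating
by parts on $[0,\tau]$ gives
\[
m_z(s)=\tau^zg_s(\tau)-\int_0^\tau t^zg_s'(t)\,dt+z\int_\tau^1k(t)e^{ist}\,dt,
\qquad k(t)=t^{z-1}(1-t).
\]
Since $|g_s'|\le1+|s|\le2/\tau$, the first two terms contribute at most $3$.
The third occurs only if $\tau=1/|s|<1$. We have $k(1)=0$, $|k(\tau)|\le1/\tau$
and $|k'(t)|\le(|z|+2)t^{-2}$. Integrating the exponential by parts therefore
bounds the third term by
\[
|z|\,\tau\Big(\frac1\tau+\frac{|z|+2}\tau\Big)=|z|(|z|+3).
\]
It remains to note that $|1+z|\ge\max\{1,|z|\}$.
\end{proof}

\begin{lemma}\label{lem:L1}
If $\Re z=(n+1)/2$, then $\norm{T_z}_{1\to\infty}\lesssim|1+z|^2\lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Write $z=(n+1)/2+i\eta$. By the spectral theorem and \eqref{eq:mehler}, the
operator $T_z$ has the integral kernel
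$z(4\pi i)^{-n/2}e^{\frac i2\langle Jx,y\rangle}I(x-y)$, where
\[
I(w)=\int_0^1t^{-\frac12+i\eta}(1-t)\,a(t)\,e^{i(\lambda t+\psi(t,w))}\,dt .
\]
This integral converges absolutely and uniformly in $w$, which justifies the
exchange of integrals. Substituting $t=r^2$, we obtain
\[
I(w)=2\int_0^1e^{i\Phi(r)}\varphi(r)\,dr,
\]
with
\[
\Phi(r)=\lambda r^2+\psi(r^2,w)+2\eta\log r,\qquad\varphi(r)=(1-r^2)\,a(r^2).
\]
The amplitude $\varphi$ is a smooth function of
$(r,b_1,\dots,b_n)\in[0,1]^{n+1}$, so $|\varphi|+|\varphi'|\lesssim1$.

The function $r\mapsto\psi(r^2,w)$ is convex on $(0,1]$. Indeed, for $0<b\le1$
and $v=br^2\in(0,1]$, we have $v\cot v\ge\cos v\ge1/2$, and thus
\begin{equation}\label{eq:convex}
\frac{d^2}{dr^2}\big(b\cot(br^2)\big)=\frac{2b^2}{\sin^2v}\,(4v\cot v-1)>0 .
\end{equation}
For $b=0$ the function in question is $r^{-2}$, which is convex too.
Consequently,
\[
\Phi''(r)\ge2\lambda-\frac{2|\eta|}{r^2}\ge\lambda\qquad\text{if }
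r_0:=\Big(\frac{2(1+|\eta|)}\lambda\Big)^{1/2}\le r\le1 .
\]
We estimate the integral over $r\le r_0$ trivially and apply van der Corput's
lemma to the remaining part, if there is one. This gives
\[
|I(w)|\lesssim r_0+\lambda^{-1/2}\lesssim(1+|\eta|)^{1/2}\lambda^{-1/2},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of the cluster estimate}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Conjugation by $f\mapsto f(\sqrt\delta\,\cdot\,)$ carries $\delta L_{J/\delta}$
to $L_J$. Since $1/p_n-1/2=1/(n+1)$, the left-hand side of \eqref{eq:cluster}
equals
\[
\delta^{n/(n+1)}\,
\norm{\one_{[\lambda/\delta-1,\lambda/\delta+1]}(L_{J/\delta})}_{p_n\to2}^2 .
\]
It is therefore enough to consider $\delta=1$.

Let $S_z=(1+z)^{-2}T_z$ for $0\le\Re z\le(n+1)/2$. By Lemma~\ref{lem:L2}, these
operators are uniformly bounded on $L^2$. By the same lemma, the spectral
theorem and dominated convergence, they are weakly continuous in the strip and
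weakly holomorphic inside it. Together with Lemma~\ref{lem:L1}, Stein's theorem
with $\theta=2/(n+1)$ yields
\[
\norm{T_1}_{p_n\to p_n'}\lesssim\lambda^{-1/(n+1)} .
\]
Now
\[
\Re m_1(s)=\int_0^1(1-t)\cos(st)\,dt=\frac{1-\cos s}{s^2}
\ge\frac14\,\one_{[-1,1]}(s)\qquad\text{for all }s\in\R .
\]
Hence, for $f\in L^{p_n}\cap L^2$,
\[
\norm{\one_{[\lambda-1,\lambda+1]}(L_J)f}_2^2\le4\Re\langle T_1f,f\rangle
\lesssim\lambda^{-1/(n+1)}\norm{f}_{p_n}^2 .\qedhere
\]
\end{proof}

\section{Truncated restriction type estimates}\label{sec:restriction}

We now prove Theorem~\ref{thm:main}. We may assume that $|\chi|\le1$ and that
$\chi$ vanishes outside $[0,R]$ for some $R\ge1$. Choose $0<\alpha<\beta$ with
$A\subseteq[\alpha,\beta]$, and let
\[
B=\{\mu\in\R^{d_2}:|\mu|\le R/M\},\qquad\text{so that }|B|\lesssim M^{-d_2}.
\]

\begin{lemma}\label{lem:p=1}
We have $\norm{F(L)\chi(MU)}_{1\to2}\lesssim M^{-d_2/2}\norm{F}_2$.
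\end{lemma}

\begin{proof}
For $1\le r\le2$, let $V_r=F(rL)\chi(rMU)$. By \eqref{eq:dilation} with
$s=\sqrt r$,
\[
\norm{V_1}_{1\to2}=r^{Q/4}\norm{V_r}_{1\to2}.
\]
Since $F$ has compact support, $W_r=F(rL)e^L\chi(rMU)$ is bounded on $L^2(G)$.
It commutes with left translations, so \eqref{eq:heat} gives
$V_rf=W_r(f*h)=f*(W_rh)$ for $f\in L^1\cap L^2$. Put $h_B=\one_{[0,R/M]}(U)h$.
By Minkowski's inequality and $|\chi(rM\,\cdot\,)|\le\one_{[0,R/M]}$,
\[
\norm{V_r}_{1\to2}\le\norm{W_rh}_2\le\norm{F(rL)e^Lh_B}_2 .
\]
We square, average over $r$, and use the spectral theorem for $L$ to get
\[
\norm{V_1}_{1\to2}^2\lesssim\int_1^2\norm{F(rL)e^Lh_B}_2^2\,dr
\le\norm{h_B}_2^2\,\sup_{\lambda\ge0}\,e^{2\lambda}\int_1^2|F(r\lambda)|^2\,dr .
\]
The last integral vanishes unless $\alpha/2\le\lambda\le\beta$, and in that case
it is at most $2\alpha^{-1}\norm{F}_2^2$. Moreover,
$\sup_\mu\norm{h^\mu}_2<\infty$ because $h$ is a Schwartz function. Thus
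\eqref{eq:plancherel} gives $\norm{h_B}_2^2\lesssim|B|\lesssim M^{-d_2}$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
For $p=p_{d_1}$, we have
$\norm{F(L)\chi(MU)}_{p\to2}\lesssim M^{-d_2(\frac1p-\frac12)}\norm{F}_{M,2}$.
\end{lemma}

\begin{proof}
As $J_\mu$ is linear in $\mu$, there is $\kappa\ge1$ with
$\norm{J_\mu}\le\kappa|\mu|$ for all $\mu$. Set $\delta=\kappa R/M$. Then
$\delta\ge1/M$, and $\norm{J_\mu}\le\delta$ for $\mu\in B$. If the interval
$I_K$ meets $A$, then $I_K\subseteq[\lambda-\delta,\lambda+\delta]$ for some
$\lambda\ge\alpha$, and Theorem~\ref{thm:cluster} shows that
\[
\norm{\one_{I_K}(L_{J_\mu})}_{p\to2}^2\lesssim M^{-1}\qquad\text{for }\mu\in B.
\]
On all other intervals $I_K$, the function $F$ vanishes. Let
$f\in\mathcal S(G)$. By orthogonality, for $\mu\in B$,
\[
\norm{F(L_{J_\mu})f^\mu}_2^2
\le\sum_{K\in\Z}\sup_{I_K}|F|^2\,\norm{\one_{I_K}(L_{J_\mu})f^\mu}_2^2
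\lesssim\norm{F}_{M,2}^2\norm{f^\mu}_p^2 .
\]
We insert this into \eqref{eq:plancherel}. Since $p\le2$, Minkowski's inequality
yields
\begin{align*}
\norm{F(L)\chi(MU)f}_2
&\lesssim\norm{F}_{M,2}\Big(\int_B\norm{f^\mu}_p^2\,d\mu\Big)^{1/2}\\
&\le\norm{F}_{M,2}\bigg(\int_{\R^{d_1}}
\Big(\int_B|f^\mu(x)|^2\,d\mu\Big)^{p/2}dx\bigg)^{1/p}.
\end{align*}
For fixed $x$, the inequalities of H\"older and Hausdorff--Young give
\[
\Big(\int_B|f^\mu(x)|^2\,d\mu\Big)^{1/2}
\le|B|^{\frac12-\frac1{p'}}\Big(\int_{\R^{d_2}}|f^\mu(x)|^{p'}d\mu\Big)^{1/p'}
\lesssim M^{-d_2(\frac1p-\frac12)}\norm{f(x,\cdot)}_p .
\]
Taking the $L^p$-norm in $x$ proves the estimate for Schwartz functions, and
the general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the Riesz--Thorin theorem to the operator $F(L)\chi(MU)$, with the bounds
of Lemmas~\ref{lem:p=1} and~\ref{lem:endpoint}. The result is \eqref{eq:main}.
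\end{proof}

\end{document}
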